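\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GFT}{\mathrm{GF}{+}\mathrm{1T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\mach}{\mathcal{M}}
\newcommand{\Ge}{\mathrm{Ge}}
\newcommand{\Try}{\mathrm{Try}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Long}{\mathrm{Long}}
\newcommand{\meet}{\mathit{meet}}
\newcommand{\num}{\mathit{num}}
\newcommand{\add}{\mathit{add}}
\newcommand{\len}{\mathit{len}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\question}[1]{\smallskip\noindent$\triangleright$ \emph{#1}\\}

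\title{One Transitive Relation Breaks the Guarded Fragment:\\ Counting with Chains and Zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the \emph{Guarded Fragment} without equality and constants, extended with a single transitive relation that may occur anywhere in a formula.
Two such relations are known to cause undecidability. One equivalence relation does not, and neither does one transitive relation when only two variables are available.
We settle the remaining case: satisfiability and finite satisfiability are undecidable, already with three variables.
Turning to querying, we give a fixed set of guarded existential rules with one transitive predicate for which (finite) entailment of a fixed atomic query is undecidable.
Finally, by fusing models, we show that both satisfiability problems become decidable when the transitive relation is confined to a one-dimensional part of the sentence with guards of its own.
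\end{abstract}

\section{Introduction}

The \emph{Guarded Fragment} ($\GF$) of Andr\'eka et al.\ (1998) is a decidable common roof for basic modal and description logics and for guarded existential rules.
It cannot say that a relation is transitive, and imposing transitivity from outside is dangerous.
Gr\"adel (1999) proved undecidability with three variables and two transitive relations.
Ganzinger et al.\ (1999) showed that two variables suffice, even without equality, if more transitive relations are allowed. Kiero\'nski (2005) and Kazakov (2006) then brought their number back to two.
The usual remedy is to admit transitive relations only as guards (Szwast and Tendera 2004).
Bednarczyk and Kiero\'nski (2025) extend it to \emph{regular guards}, that is, programs of dynamic logic with intersection and converse whose predicates occur nowhere else.

A \emph{single} transitive relation, free to occur anywhere, is more delicate.
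With two variables the logic is decidable (Kiero\'nski 2005).
With three variables and equality it is not, since the G\"odel class with identity (Goldfarb 1984) can be simulated inside a clique of the relation (see Fiuk 2026).
Without equality, Ganzinger et al.\ (1999) obtained undecidability for the larger \emph{loosely} guarded fragment.
On the other hand, Fiuk (2026) recently proved that equality-free $\GF$ with one \emph{equivalence} relation, or even a nested family of them, is decidable and has the finite model property.
To our knowledge, the status of equality-free $\GF$ with one transitive relation, which we denote by $\GFT$, has remained open.

\paragraph{Our contributions.}
Our main result is that satisfiability and finite satisfiability for $\GFT$ are undecidable (Theorem~\ref{thm:sat}).
It holds with three variables, which is optimal, and also when the relation is required to be a partial order.
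We then address two further questions. (i) Is disjunction to blame? (ii) How much free use of the transitive relation is safe?
The answer to (i) is no: entailment of an \emph{atomic} query is undecidable for a fixed set of guarded existential rules with one transitive predicate, over all models and over finite ones (Theorem~\ref{thm:rules}).
For (ii), we introduce \emph{split} sentences, which cover the equality-free versions of both two-variable $\GF$ with one transitive relation and full $\GF$ with one transitive guard.
We prove that they are decidable, and that dropping either restriction in their definition restores undecidability (Theorem~\ref{thm:split}).

\paragraph{Our motivations.}
A few questions will place these results in context.

\question{How do our results relate to the work on regular guards?}
Both concern the pairs that transitivity creates.
In their ``snake'' construction, Bednarczyk and Kiero\'nski (2025) thread a growing structure onto one transitive relation. Distant elements then form guarded pairs, on which new demands can be placed, and a query closes the grid.
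In their decision procedure, such pairs receive types from a \emph{table} and witnesses from separate copies of a model, put together by a \emph{fusion}. This works because the witnesses cannot add transitive edges.
Our chains also create guarded pairs, and we show that, once witnesses may add such edges, no query is needed.
Their tables and fusion then give the positive result.

\question{What replaces the grid?}
An induction.
We write numbers both as \emph{chains} and as \emph{zigzags}.
To certify that a chain of length $m$ is shorter than a zigzag of length $n$, a model must supply a new chain and a new zigzag of a common length $k$, placed so that $m<k<n-1$ is certified in turn.
These are smaller instances of the same task.

\question{Why atomic queries?}
Query entailment is undecidable already for transitive guards (Gottlob et al.\ 2013; Bednarczyk and Kiero\'nski 2025), but those proofs depend on complex queries.
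Atomic queries are decidable in that setting, and also for linear rules with transitivity (Baget et al.\ 2015).
We know of no earlier undecidability result for guarded rules that has both one transitive predicate and an atomic query.

\question{Which other ideas are borrowed?}
Measuring a transitive path by its colour changes is standard (see, e.g., Gabelaia et al.\ 2005; Feier et al.\ 2026).
Fiuk (2026) uses axioms that advance a pair of elements one component at a time.
Forcing arithmetic by an induction over witnesses for pairs is in the spirit of Goldfarb (1984), who relies on equality.
Fusion goes back to Kiero\'nski and Rudolph (2021), and its circular pattern to Gr\"adel et al.\ (1997).

\section{Technical Background}

\paragraph{Models.}
Signatures are finite and relational. Unless stated otherwise, formulas contain neither equality nor constants, and the distinguished binary predicate $T$ is transitive in every structure.
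We use \emph{signs} $s\in\{+,-\}$, and write $x<_+y$ for $T(x,y)$ and $x<_-y$ for $T(y,x)$.
Both relations are transitive, and $x<_s y$ means the same as $y<_{-s}x$. They need not be irreflexive.
A \emph{$k$-type} is a maximal consistent set of literals in $x_1,\dots,x_k$, identified with its conjunction.

\paragraph{First-Order Fragments.}
In $\GF$, quantification has the form $\exists\bar y\,(\eta\wedge\psi)$ or $\forall\bar y\,(\eta\to\psi)$, where the \emph{guard} $\eta$ is an atom containing $\bar y$ and all free variables of $\psi$.
A formula with at most one free variable may also be quantified without a guard.
A sentence is \emph{one-dimensional} if every such quantification leaves at most one variable free (Kiero\'nski 2019).
Plain $\GF$ is decidable and has the finite model property (Gr\"adel 1999).

A sentence is in \emph{normal form} if it is a conjunction of sentences
\[
\forall x\,\psi(x),\qquad \forall\bar x\,(\eta\to\psi),\qquad \exists\bar x\,(\vartheta\wedge\psi),\qquad \forall\bar x\,(\eta\to\exists\bar y\,(\vartheta\wedge\psi))
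\]
with guards $\eta,\vartheta$ and quantifier-free $\psi$.
The usual renaming of subformulas (cf.\ Gr\"adel 1999), with a case split on the truth values of subsentences, turns a $\GF$-sentence $\varphi$ into finitely many sentences in normal form.
Each of them implies $\varphi$, and each model of $\varphi$ expands to a model of one of them.
If $\varphi$ is one-dimensional, then $\bar x$ is a single variable in all conjuncts of the last kind.

The next result is used only in Section~\ref{sec:dec}. Its general case is due to Amarilli et al.\ (2018), and its finite case to Danielski and Kiero\'nski (2019, Appendix~G of the full version).

\begin{thm}\label{thm:bgn}
Let some binary predicates be declared transitive. Consider sentences built from atoms and equalities by $\wedge$, $\vee$, $\exists$, negation of formulas with at most one free variable, and guarded negation $\eta\wedge\neg\psi$, where $\eta$ is an atom of a non-transitive predicate containing all free variables of $\psi$. Suppose that each maximal block of quantifiers leaves at most one variable free. Satisfiability and finite satisfiability are decidable for such sentences.
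\end{thm}

\paragraph{Rules.}
A \emph{guarded rule} is the universal closure of an implication $\beta\to\exists\bar z\,\gamma$, where $\beta,\gamma$ are conjunctions of atoms and one atom of $\beta$ contains all universally quantified variables.
A \emph{database} is a finite set of ground facts, and an \emph{atomic query} has the form $\exists\bar x\,R(\bar x)$.
A database and a set of rules \emph{(finitely) entail} a query if it holds in all their (finite) models.

\paragraph{Machines.}
An \emph{affine machine} has finitely many states, among them $q_0,q_\acc,q_\rej$, and finitely many \emph{instructions} $\iota=(q,b,r,q',a,r')$ with $a,b\ge1$, $r,r'\ge0$ and $q\notin\{q_\acc,q_\rej\}$.
For every $k\in\N$, the instruction $\iota$ takes the configuration $(q,bk+r)$ to $(q',ak+r')$.
At most one instruction applies to any configuration.
The machine \emph{accepts} (\emph{rejects}) $n$ if its run from $(q_0,n)$ reaches $q_\acc$ (resp.\ $q_\rej$).

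Affine machines simulate two-counter machines by storing the counters $x,y$ as $2^x3^y$.
For the first counter, an increment is $k\mapsto2k$, and a test with decrement consists of $2k\mapsto k$ and $2k+1\mapsto2k+1$. The second counter is analogous.
Two-counter machines in turn simulate Turing machines (Minsky 1967, Ch.~14).
We can thus fix, for the rest of the paper, \emph{an affine machine $\mach$ whose sets of accepted and of rejected inputs are recursively inseparable}.

\section{Tallies and Gauges}\label{sec:cmp}

In this section we compare numbers in three-variable $\GFT$.
We use unary predicates $Z$, $C_{s,i}$ and $G_{s,i}$, for signs $s$ and residues $i\in\mathbb Z_3$, and put $C_s:=\bigvee_i C_{s,i}$ and $G_s:=\bigvee_i G_{s,i}$.
Elements satisfying $C_s$ are \emph{$s$-tallies}, and those satisfying $G_s$ are \emph{$s$-gauges}.
We also use binary predicates $S$, $H_s$ and $L^{b,a}_{r,r'}$, for $1\le a,b\le K$ and $0\le r,r'\le K$, where $K$ exceeds all numbers in the instructions of $\mach$.

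An element \emph{has length} $n\in\N$ if some $S$-path with exactly $n$ edges leads from it to an element of $Z$.
It \emph{has length} $\infty$ if an infinite $S$-path starts at it.
An element may have several lengths, or none.

Axioms are universally closed, with the first atom as the guard.
In Sections~\ref{sec:cmp} and~\ref{sec:sat}, $\exists z\,\psi$ abbreviates $\exists z\,(W(x,y,z)\wedge\psi)$ for a ternary predicate $W$ that serves only as a guard.

\begin{definition}
The sentence $\varphi_{\mathrm{cmp}}$ is the conjunction of all instances of the following.
\begin{align*}
S(x,y)\wedge C_{s,i}(x)&\to C_{s,i-1}(y)\wedge y<_s x \tag{A1}\\
S(x,y)\wedge G_{s,i}(x)&\to G_{-s,i-1}(y)\wedge y<_s x \tag{A2}\\
Z(x)&\to\neg C_{s,i}(x)\wedge\neg G_{s,i}(x)\qquad(i\ne0) \tag{A3}\\[2pt]
L^{b,a}_{r+1,r'}(x,y)&\to\exists z\,\big(S(x,z)\wedge L^{b,a}_{r,r'}(z,y)\big) \tag{A4}\\
L^{b,a}_{0,r'+1}(x,y)&\to\exists z\,\big(S(y,z)\wedge L^{b,a}_{0,r'}(x,z)\big) \tag{A5}\\
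L^{b,a}_{0,0}(x,y)&\to\big(Z(x)\wedge Z(y)\big)\vee L^{b,a}_{b,a}(x,y) \tag{A6}\\[2pt]
x<_s y\wedge C_{s,i}(x)\wedge G_{s,i}(y)&\to\neg Z(y)\wedge\exists z\,\big(G_s(z)\wedge x<_s z\wedge H_s(z,y)\big) \tag{A7}\\
H_s(x,y)&\to\exists z\,\big(C_{-s}(z)\wedge y<_s z\wedge L^{1,1}_{0,0}(x,z)\big) \tag{A8}
\end{align*}
\end{definition}

\question{Why two kinds of paths?}
The path of a tally is a chain, so a gauge beyond its first element forms a guarded pair with each of its elements.
The path of a gauge is a zigzag, to which transitivity adds no shortcuts.

\question{Why residues modulo three?}
Axioms (A7) and (A8) ask for a number $k$ with $m<k<n-1$. The residues ensure that, for $m<n$, they ask only when such a number exists.

\medskip
We first record what the predicates $L$ enforce.

\begin{lemma}\label{lem:L}
In a model of $\varphi_{\mathrm{cmp}}$, if $L^{b,a}_{r,r'}(u,v)$ holds, then for some $k\in\N\cup\{\infty\}$ the element $u$ has length $bk+r$ and $v$ has length $ak+r'$.
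\end{lemma}
\begin{proof}
By (A4) and (A5) we can take $r$ steps from $u$ and $r'$ steps from $v$ and reach a pair in $L^{b,a}_{0,0}$.
By (A6), either both its elements are in $Z$, or another round of $b$ and $a$ steps leads again to a pair in $L^{b,a}_{0,0}$.
Let $k$ be the number of these rounds. If they never end, both paths are infinite, since $a,b\ge1$.
\end{proof}

The main technical lemma follows. Figure~\ref{fig:cmp} shows its inductive step.

\begin{lemma}\label{lem:cmp}
In a model of $\varphi_{\mathrm{cmp}}$, let $c$ be an $s$-tally of length $m\in\N\cup\{\infty\}$ and let $g$ be an $s$-gauge of length $n\in\N$. If $c<_s g$, then $m<n$.
\end{lemma}
\begin{proof}
We use induction on $n$, for both signs at once. Suppose that $m\ge n$.
By (A2) and (A3), $g$ satisfies $G_{s,i}$ for $i=n\bmod 3$.
The path of $c$ contains an element $c'$ that satisfies $C_{s,i}$ and has a length $m'\ge n$.
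Indeed, if $m$ is finite, take $m-n$ steps and use (A1) and (A3). Otherwise at most two steps suffice, by (A1).
By (A1) and transitivity, $c'<_s g$.

Thus (A7) applies to $(c',g)$. It gives $g\notin Z$, so $n\ge1$.
Together with (A8) and Lemma~\ref{lem:L}, it also gives an $s$-gauge $g'$ and a $(-s)$-tally $c''$ that have a common length $k\in\N\cup\{\infty\}$ and satisfy
\[
c'<_s g'\qquad\text{and}\qquad g<_s c''.
\]
Let $h$ be the second element on the path of $g$. By (A2), it is a $(-s)$-gauge of length $n-1$ with $h<_s g$.
Transitivity gives $h<_s c''$, that is, $c''<_{-s}h$.
The induction hypothesis for $(c'',h)$ yields $k<n-1$.
Hence the induction hypothesis also applies to $(c',g')$, and yields $m'<k<n$. This contradicts $m'\ge n$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={inner sep=2pt}]
\node (c) at (0,0) {$c'$};
\node (c2) at (0,-0.9) {$\vdots$};
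\node (g) at (1.3,1.6) {$g$};
\node (h) at (2.2,0.8) {$h$};
\node (h2) at (3.1,1.6) {$\bullet$};
\node (h3) at (4.0,0.8) {$\cdots$};
\node (k) at (-1.3,1.6) {$g'$};
\node (k2) at (-2.2,0.8) {$\bullet$};
\node (k3) at (-3.1,1.6) {$\cdots$};
\node (d) at (1.3,2.5) {$c''$};
\node (d2) at (1.3,3.5) {$\vdots$};
\draw[->] (c2)--(c); \draw[->] (c)--(g); \draw[->] (c)--(k);
\draw[->] (h)--(g); \draw[->] (h)--(h2); \draw[->] (h3)--(h2);
\draw[->] (k2)--(k); \draw[->] (k2)--(k3);
\draw[->] (g)--(d); \draw[->] (d)--(d2);
\draw[->,dotted,thick] (h) to[bend right=25] (d);
\draw[dashed] (k)--node[above,sloped]{\small same length}(d);
\end{tikzpicture}
\caption{The step of Lemma~\ref{lem:cmp} for $s=+$. Arrows are $T$-edges, and the dotted one is due to transitivity. The new gauge $g'$ bounds the old tally $c'$, while the old gauge $h$ bounds the new tally $c''$.}
\label{fig:cmp}
\end{figure}

It remains to see that the axioms forbid nothing that we need.

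\begin{definition}
For $N\in\N$, the structure $\str M_N$ has elements $c^s_n$ and $g^s_n$, for all signs $s$ and \emph{indices} $0\le n\le N$.
The predicates $C_{s,i}$ and $G_{s,i}$ hold of $c^s_n$ and $g^s_n$, respectively, when $n\equiv i\pmod 3$, and $Z$ holds at index $0$.
The relation $S$ consists of the pairs $(c^s_{n+1},c^s_n)$ and $(g^s_{n+1},g^{-s}_n)$.
The relation $L^{b,a}_{r,r'}$ consists of all pairs with indices $(bk+r,ak+r')$ for some $k\in\N$.
We let $H_s:=\{(g^s_k,g^s_n)\mid k<n-1\}$, and $W$ is the full relation.
Finally, $T$ contains exactly the following pairs:
\begin{align*}
&c^s_m<_s c^s_n\ \text{ and }\ c^s_m<_s g^s_n\ \text{ for } m<n, && c^s_m<_s g^{-s}_n\ \text{ for } m<n-1,\\
&g^-_m<_+g^+_n\ \text{ for } |m-n|=1, && c^+_m<_+c^-_n\ \text{ for all } m,n.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:std}
In $\str M_N$ the relation $T$ is a strict partial order, and $\str M_N\models\varphi_{\mathrm{cmp}}$.
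\end{lemma}
\begin{proof}
Clearly $T$ is irreflexive. Arrange the elements in four layers: $+$-tallies, $-$-gauges, $+$-gauges, $-$-tallies.
No $T$-edge leads to an earlier layer or stays within a layer of gauges.
So if $T(x,y)$ and $T(y,z)$, then $x$ is a $+$-tally or $z$ is a $-$-tally. If both hold, then $T(x,z)$ by definition.
Otherwise, as swapping the signs reverses $T$, we may assume that $x=c^+_m$ and that $z$ is not a $-$-tally.
If $y=c^+_{m'}$, then $m<m'$, and lowering $m'$ to $m$ preserves the condition for $T(y,z)$.
If not, then $y=g^-_n$ and $z=g^+_{n'}$ with $m<n-1\le n'$. In both cases $T(x,z)$ holds.

Axioms (A1)--(A6) are immediate from the definition.
If the premise of (A7) holds for $(c^s_m,g^s_n)$, then $m<n$ and $m\equiv n\pmod 3$, so $m\le n-3$. Hence $g^s_n\notin Z$, and $g^s_{m+1}$ is a witness.
For (A8), let $H_s(g^s_k,g^s_n)$ hold. Then $k<n-1$, so $c^{-s}_k<_{-s}g^s_n$, and $c^{-s}_k$ is a witness.
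\end{proof}

\section{Undecidability of Satisfiability}\label{sec:sat}

We now simulate $\mach$. A register value $n$ is held by a tally of length $n$ below a gauge of length $n+1$.
Write $x\lhd y$ for $C_+(x)\wedge G_+(y)\wedge T(x,y)$.
Take fresh binary predicates $P_q$ for the states and $I^0_\iota,\dots,I^3_\iota$ for the instructions $\iota=(q,b,r,q',a,r')$, and consider the axioms
\begin{align*}
P_q(x,y)&\to x\lhd y \tag{M1}\\
P_q(x,y)&\to\textstyle\bigvee\{I^0_\iota(x,y)\mid \iota\text{ starts in }q\}\qquad(q\ne q_\acc) \tag{M2}\\
I^0_\iota(x,y)&\to\exists z\,\big(x\lhd z\wedge I^1_\iota(z,y)\big) \tag{M3}\\
I^1_\iota(x,y)&\to\exists z\,\big(L^{b,a}_{r+1,r'}(x,z)\wedge I^2_\iota(z,y)\big) \tag{M4}\\
I^2_\iota(x,y)&\to\exists z\,\big(z\lhd y\wedge I^3_\iota(x,z)\big) \tag{M5}\\
I^3_\iota(x,y)&\to\exists z\,\big(L^{b,a}_{r,r'+1}(y,z)\wedge P_{q'}(x,z)\big). \tag{M6}
\end{align*}
Put $\len_0(x):=Z(x)$ and $\len_{j+1}(x):=\exists y\,(S(x,y)\wedge\len_j(y))$, alternating the two variables.
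Let $\varphi_n$ be the conjunction of $\varphi_{\mathrm{cmp}}$, (M1)--(M6) and
\[
\exists x\exists y\,\big(P_{q_0}(x,y)\wedge\len_n(x)\wedge\len_{n+1}(y)\big).
\]
This is a three-variable $\GFT$-sentence, computable from $n$.

\begin{lemma}\label{lem:red}
(A) If $\mach$ rejects $n$, then $\varphi_n$ is unsatisfiable.
(B) If $\mach$ accepts $n$, then $\varphi_n$ has a finite model in which $T$ is a strict partial order.
\end{lemma}
\begin{proof}
(A) Take a model of $\varphi_n$. Say that $(c,g)$ \emph{represents} $(q,m)$ if $P_q(c,g)$ holds, $c$ has length $m$, and $g$ has length $m+1$.
The initial configuration is represented.
We claim that if $(c,g)$ represents $(q,m)$ and $q\ne q_\acc$, then $(q,m)$ has a successor, and this successor is represented.
Since $(q_\rej,m)$ has no successor, (A) follows.

By (M2) we have $I^0_\iota(c,g)$ for some $\iota=(q,b,r,q',a,r')$.
Axioms (M3)--(M6) supply, in this order, elements $g_1,c',c_1,g'$ with
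\[
c\lhd g_1,\qquad L^{b,a}_{r+1,r'}(g_1,c'),\qquad c_1\lhd g,\qquad L^{b,a}_{r,r'+1}(c_1,g'),\qquad P_{q'}(c',g').
\]
By (M1), also $c'\lhd g'$.
By Lemma~\ref{lem:L}, there are $k,\ell\in\N\cup\{\infty\}$ such that $g_1,c',c_1,g'$ have lengths $bk+r+1$, $ak+r'$, $b\ell+r$ and $a\ell+r'+1$, respectively.
We apply Lemma~\ref{lem:cmp} three times.
From $c_1\lhd g$ we get $b\ell+r\le m$, so $\ell$ is finite.
From $c'\lhd g'$ we then get $k\le\ell$, so $k$ is finite.
From $c\lhd g_1$ we finally get $m\le bk+r$.
Altogether $m\le bk+r\le b\ell+r\le m$, so $k=\ell$ and $m=bk+r$.
Hence $\iota$ applies to $(q,m)$, and $(c',g')$ represents the successor $(q',ak+r')$.

(B) Let $N$ exceed all register values on the accepting run. We expand $\str M_N$, omitting the superscript $+$.
For each configuration $(q,m)$ of the run, put $(c_m,g_{m+1})$ into $P_q$.
For each step from $(q,m)$ to $(q',m')$ by an instruction $\iota$, put
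\[
(c_m,g_{m+1}),\qquad(g_{m+1},g_{m+1}),\qquad(c_{m'},g_{m+1}),\qquad(c_{m'},c_m)
\]
into $I^0_\iota,I^1_\iota,I^2_\iota,I^3_\iota$, respectively.
Then (M1), (M2) and the last conjunct of $\varphi_n$ hold, and $g_{m+1},c_{m'},c_m,g_{m'+1}$ are witnesses for (M3)--(M6).
Lemma~\ref{lem:std} does the rest.
\end{proof}

The only negative occurrences of $T$ in $\varphi_n$ are the guards of (A7), and no element of $\str M_N$ is both a tally and a gauge.
So the model in (B) remains a model if we make $T$ reflexive.
By the choice of $\mach$, we obtain our main result.

\begin{thm}\label{thm:sat}
The finitely satisfiable and the unsatisfiable sentences of three-variable $\GFT$ are recursively inseparable.
Thus satisfiability and finite satisfiability are undecidable, without equality and constants.
The same holds if $T$ must be a strict, or a non-strict, partial order.
\end{thm}

It follows that the ban on regular predicates outside guards cannot be lifted even for one predicate.

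\begin{corollary}
Satisfiability and finite satisfiability are undecidable for equality-free three-variable $\GF$ in which the transitive closure $P^+$ of one ordinary binary predicate $P$ may serve as a guard.
\end{corollary}
\begin{proof}
In $\varphi_n$, replace $T$ by $P^+$ in the guards of (A7), and by $P$ everywhere else.
A model of $\varphi_n$ satisfies the new sentence with $P:=T$.
A model of the new sentence satisfies $\varphi_n$ with $T:=P^+$, since the other occurrences of $T$ are positive.
\end{proof}

\section{Undecidability of Querying}\label{sec:rules}

Disjunction was used in (A6) to choose a length. Rules cannot choose, so we let them generate all lengths, and \emph{derive} a fact $\Ge(c,g)$ when the tally $c$ is at least as long as the gauge $g$.
The recursion now reads as follows: for $m\equiv n\pmod 2$, we have $m\ge n$ if $m\ge k\ge n-1$ for some $k$.
Each gauge meets two sorts of tallies: the one it was created to measure, and those created by its neighbours on the zigzag.
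Two colours keep these apart.

We start with a fresh signature. For signs $s$, \emph{colours} $\kappa\in\{0,1\}$ and parities $p\in\{0,1\}$, it has unary predicates $C_{s,\kappa,p}$ and $G_{s,\kappa,p}$.
We write $\bar\kappa:=1-\kappa$ and $\bar p:=1-p$, and abbreviate
\[
\meet^{s,p}_{\kappa,\lambda}(x,y):=x<_s y\wedge C_{s,\kappa,p}(x)\wedge G_{s,\lambda,p}(y).
\]
The \emph{comparison rules} are the following, for all signs $s,s'$, colours $\kappa,\lambda$ and parities $p$.
\begin{align*}
S(x,y)\wedge C_{s,\kappa,p}(y)&\to C_{s,\kappa,\bar p}(x)\wedge y<_s x \tag{R1}\\
S(x,y)\wedge G_{-s,\kappa,p}(y)&\to G_{s,\kappa,\bar p}(x)\wedge y<_s x \tag{R2}\\
\meet^{s,p}_{\kappa,\lambda}(x,y)\wedge Z(y)&\to\Ge(x,y) \tag{R3}\\
\meet^{s,p}_{\kappa,\lambda}(x,y)&\to\exists uv\,\big(\Try_s(x,y,u,v)\wedge Z(u)\wedge G_{s',\bar\kappa,0}(u)\wedge C_{-s,\lambda,0}(v)\big) \tag{R4}\\
\Try_s(x,y,u,v)&\to\exists u'v'\,\big(\Try_s(x,y,u',v')\wedge S(u',u)\wedge S(v',v)\big) \tag{R5}\\
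\Try_s(x,y,u,v)&\to x<_s u\wedge y<_s v \tag{R6}\\
\meet^{s,p}_{\kappa,\bar\kappa}(x,y)\wedge\Ge(x,y)&\to\Hit(y) \tag{R7}\\
\meet^{s,p}_{\kappa,\kappa}(x,y)\wedge\Ge(x,y)&\to\Long(x) \tag{R8}\\
\Try_s(x,y,u,v)\wedge\Hit(u)\wedge\Long(v)&\to\Ge(x,y) \tag{R9}
\end{align*}

An element is an \emph{$(s,\kappa)$-tally of rank $n$} if an $S$-path with $n$ edges leads from it to an element of $C_{s,\kappa,0}$.
It is an \emph{$(s,\kappa)$-gauge of rank $n$} if such a path leads to an element satisfying $Z$ and $G_{(-1)^ns,\kappa,0}$.
By (R1) and (R2), these elements satisfy $C_{s,\kappa,p}$ and $G_{s,\kappa,p}$, respectively, for $p=n\bmod 2$.

\begin{lemma}\label{lem:ge}
In a model of (R1)--(R9), let $c$ be an $(s,\kappa)$-tally and $g$ an $(s,\lambda)$-gauge, both of rank $n$. If $c<_s g$, then $\Ge(c,g)$ holds.
\end{lemma}
\begin{proof}
We use induction on $n$. The pair $(c,g)$ satisfies $\meet^{s,p}_{\kappa,\lambda}$ for $p=n\bmod2$, so (R3) covers $n=0$.
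Let $n>0$. Apply (R4) with $s'=(-1)^{n-1}s$, and then (R5) $n-1$ times.
We obtain $\Try_s(c,g,g',c')$, where $g'$ is an $(s,\bar\kappa)$-gauge and $c'$ is a $(-s,\lambda)$-tally, both of rank $n-1$.
By (R6), $c<_s g'$ and $g<_s c'$.

Let $d$ and $h$ be the second elements on the paths of $c$ and $g$.
They are an $(s,\kappa)$-tally and a $(-s,\lambda)$-gauge of rank $n-1$, with $d<_s c$ and $h<_s g$.
By transitivity, $d<_s g'$ and $c'<_{-s}h$.
The induction hypothesis gives $\Ge(d,g')$ and $\Ge(c',h)$.
Now (R7) gives $\Hit(g')$, (R8) gives $\Long(c')$, and (R9) gives $\Ge(c,g)$.
\end{proof}

To simulate $\mach$ we use two more abbreviations, both existentially quantified conjunctions of atoms.
The formula $\num_m(x,y)$ says that $x$ is a $(+,0)$-tally and $y$ is a $(+,1)$-gauge, both of rank $2m$.
For $j\ge1$, the formula $\add_j(x',y',x,y)$ says that $S$-paths with $2j$ edges lead from $x'$ to $x$ and from $y'$ to $y$.
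Write $\bar x_i$ for the pair $(x_i,y_i)$. For each instruction $\iota=(q,b,r,q',a,r')$ we add the rules
\begin{align*}
P_q(\bar x_0)&\to\exists\bar x_1\bar x_2\,\big(I_\iota(\bar x_0,\bar x_1,\bar x_2)\wedge\num_r(\bar x_1)\wedge\num_{r'}(\bar x_2)\big) \tag{R10}\\
I_\iota(\bar x_0,\bar x_1,\bar x_2)&\to\exists\bar x_3\bar x_4\,\big(I_\iota(\bar x_0,\bar x_3,\bar x_4)\wedge\add_b(\bar x_3,\bar x_1)\wedge\add_a(\bar x_4,\bar x_2)\big) \tag{R11}\\
I_\iota(\bar x_0,\bar x_1,\bar x_2)&\to T(x_0,y_1)\wedge T(x_1,y_0) \tag{R12}\\
I_\iota(\bar x_0,\bar x_1,\bar x_2)&\wedge\Ge(x_0,y_1)\wedge\Ge(x_1,y_0)\to P_{q'}(\bar x_2). \tag{R13}
\end{align*}
Let $\mathcal R$ consist of (R1)--(R13). All these rules are guarded.
Let $\mathcal D_n$ consist of the atoms of $P_{q_0}(x,y)\wedge\num_n(x,y)$, with all variables read as constants, and let $\mathrm q:=\exists x\exists y\,P_{q_\rej}(x,y)$.

\begin{lemma}\label{lem:rej}
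If $\mach$ rejects $n$, then $\mathcal D_n$ and $\mathcal R$ entail $\mathrm q$.
\end{lemma}
\begin{proof}
In any model, we show by induction along the run that for each of its configurations $(q,m)$ some pair $\bar u_0$ satisfies $P_q$ and $\num_m$.
The database provides the first pair.
Let $\iota$ apply to $(q,m)$, with $m=bk+r$.
By (R10) and $k$ applications of (R11), we get $I_\iota(\bar u_0,\bar u_1,\bar u_2)$ with $\num_m(\bar u_1)$ and $\num_{ak+r'}(\bar u_2)$.
By (R12) and Lemma~\ref{lem:ge}, both $\Ge$-atoms of (R13) hold. Hence $P_{q'}(\bar u_2)$.
\end{proof}

\begin{lemma}\label{lem:acc}
If $\mach$ accepts $n$, then $\mathcal D_n$ and $\mathcal R$ have a finite model violating $\mathrm q$.
\end{lemma}
\begin{proof}
Choose an even $N$ greater than twice every register value on the run, and let $J:=\{0,\dots,N+1\}$.
For $m\in J$ put $\hat m:=\min(m,N)$. Put $m^\sharp:=m+1$ for $m\le N$, and $(N+1)^\sharp:=N$.
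Thus $m^\sharp$ always differs from $m$ by one.

\smallskip\noindent\emph{Step I: Elements.}
The elements are $c(s,\kappa,m,e)$ and $g(s,\kappa,m,e)$, for signs $s$, colours $\kappa$, \emph{indices} $m\in J$ and \emph{tags} $e\in J$.
They satisfy $C_{s,\kappa,m\bmod2}$ and $G_{s,\kappa,m\bmod2}$, respectively, and $Z$ holds at index $0$.
The relation $S$ leads from $c(s,\kappa,m^\sharp,e)$ to $c(s,\kappa,m,e)$, and from $g(s,\kappa,m^\sharp,e)$ to $g(-s,\kappa,m,e)$.

\smallskip\noindent\emph{Step II: The relation $T$.}
It contains exactly the following pairs.
\begin{enumerate}\itemsep0pt
\item[(a)] $c(s,\kappa,m,e)<_s c(s,\kappa,l,e)$ if $\hat m\le\hat l$.
\item[(b)] $c(s,\kappa,m,e)<_s g(s,\kappa,l,e')$ if $l\ge e-1$, and $c(s,\kappa,m,e)<_s g(-s,\kappa,l,e')$ if $l\ge e$.
\item[(c)] $c(s,\kappa,m,e)<_s g(s',\bar\kappa,l,e')$ if $\hat m\le e'$, for either sign $s'$.
\item[(d)] $g(-,\kappa,m,e)<_+g(+,\kappa,l,e)$ if $|m-l|=1$.
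\item[(e)] $c(+,\dots)<_+c(-,\dots)$ always.
\end{enumerate}
The four layers and the symmetry are as in Lemma~\ref{lem:std}.
So it suffices to check transitivity for $T(x,y)$ and $T(y,z)$ where $x$ is of the form $c(+,\dots)$ and $z$ is not of the form $c(-,\dots)$.
If $y$ is of the form $c(+,\dots)$, then $x$ has its colour and tag, and conditions (a)--(c) survive lowering $\hat m$.
Otherwise $y$ and $z$ are related by (d).
They share colour and tag, so (c) passes from $y$ to $z$. Their indices differ by one, so (b) passes from $y$ to $z$ as well.

\smallskip\noindent\emph{Step III: The comparison rules.}
Let $\Ge(x,y)$ hold if the index of $x$ is at least that of $y$. Put
\[
\Hit:=\{g(s,\kappa,l,e)\mid\hat l\le e\},\qquad\Long:=\{c(s,\kappa,m,e)\mid m\ge e-1\}.
\]
Let $\Try_s$ consist of all quadruples
\[
\big(c(s,\kappa,m,e),\ g(s,\lambda,l,e'),\ g(s',\bar\kappa,k,m),\ c(-s,\lambda,k,l)\big)\quad\text{with } m\equiv l\pmod2 .
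\]
Rules (R1) and (R2) hold by (a) and (d), and (R3) is trivial.
For (R4) take $k=0$. For (R5) replace $k$ by $k^\sharp$ and $s'$ by $-s'$.
Rule (R6) holds by (c) and the second half of (b).
In (R7) and (R8), let $x$ have index $m$ and tag $e$, and let $y$ have index $l\le m$ and tag $e'$.
In (R7), condition (c) gives $\hat l\le\hat m\le e'$, so $\Hit(y)$.
In (R8), condition (b) gives $m\ge l\ge e-1$, so $\Long(x)$.
For (R9), take the displayed quadruple. The premises say that $\hat k\le m$ and $k\ge l-1$.
As $l-1\le N$, we get $m\ge\hat k\ge l-1$. Since $m\equiv l\pmod 2$, it follows that $m\ge l$.

\smallskip\noindent\emph{Step IV: The machine.}
For $m\in\N$ let
\[
\langle m\rangle:=\big(c(+,0,\min(2m,N),0),\ g(+,1,\min(2m,N),N)\big).
\]
Then $\num_m(\langle m\rangle)$ and $\add_j(\langle m+j\rangle,\langle m\rangle)$ hold.
By (c), $T$ leads from the first component of any $\langle m\rangle$ to the second component of any $\langle m'\rangle$.
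For each configuration $(q,m)$ of the run, put $\langle m\rangle$ into $P_q$.
For each $\iota=(q,b,r,q',a,r')$ and each $k\in\N$, also put $(\langle m\rangle,\langle bk+r\rangle,\langle ak+r'\rangle)$ into $I_\iota$.
This satisfies $\mathcal D_n$ and (R10)--(R12).
If the premises of (R13) hold for such a tuple, then $\min(2(bk+r),N)=2m<N$.
Hence $m=bk+r$, and $(q',ak+r')$ lies on the run, as required.
The run never visits $q_\rej$, so $\mathrm q$ fails.
\end{proof}

Lemmas~\ref{lem:rej} and~\ref{lem:acc}, with the choice of $\mach$, give the following.

\begin{thm}\label{thm:rules}
There are a fixed set $\mathcal R$ of guarded rules, with predicates of arity at most six of which only one is transitive, and a fixed atomic query $\mathrm q$, such that it is undecidable whether a given database and $\mathcal R$ entail $\mathrm q$. The same holds for finite entailment.
\end{thm}

\section{Regaining Decidability}\label{sec:dec}

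Both proofs above rest on a cycle: a $T$-pair demands witnesses, and these witnesses create further $T$-pairs. We now cut this cycle.

\begin{definition}
Let a signature be partitioned as $\Sigma=\Sigma_\inn\cup\Sigma_\out$, with $T\in\Sigma_\inn$.
A sentence $\varphi_\inn\wedge\varphi_\out$ is \emph{split} if $\varphi_\out$ is a $\GF$-sentence over $\Sigma_\out$, and $\varphi_\inn$ is a $\GF$-sentence over $\Sigma$ that (i) is one-dimensional and (ii) takes all its guards from $\Sigma_\inn$.
\end{definition}

So $\varphi_\inn$ may use $T$ freely, also in tuples of any arity, and may pass facts about $T$-pairs to $\varphi_\out$, which may then demand witnesses for these pairs.
Two-variable $\GFT$ is covered by taking $\Sigma_\out=\emptyset$.
Sentences with $T$ only in guards are covered, up to normal form, by taking $\Sigma_\inn=\{T\}$.
We follow the two-step plan of Bednarczyk and Kiero\'nski (2025): first tables, then a fusion.

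\subsection{The One-Dimensional Case}

\begin{lemma}\label{lem:onedim}
Satisfiability and finite satisfiability are decidable for one-dimensional $\GFT$.
\end{lemma}
\begin{proof}
Let $\chi$ be one-dimensional and in normal form.
Call a $2$-type \emph{admissible} if the two-element structure it describes satisfies the purely universal conjuncts of $\chi$.
As there is no equality, every pair in a model of $\chi$, even a pair $(u,u)$, has an admissible type.
Our table has two entries for each pair of $1$-types $\alpha,\alpha'$.
The \emph{strict} entry is an admissible $2$-type containing $\alpha(x_1)$, $\alpha'(x_2)$, $T(x_1,x_2)$ and $\neg T(x_2,x_1)$, if there is one.
The \emph{symmetric} entry is defined likewise, with $T(x_2,x_1)$ in place of its negation.

Now treat $T$ as an ordinary predicate, and let $U$ be a fresh transitive one.
Let $\chi^*$ be the conjunction of $\chi$ with the following sentences.
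\begin{enumerate}\itemsep0pt
\item $\forall xy\,(T(x,y)\to U(x,y))$ and $\forall x\,(U(x,x)\to T(x,x))$.
\item $\forall\bar x\,(R(\bar x)\wedge U(x_i,x_j)\to T(x_i,x_j))$, for each predicate $R$ of $\chi$ or $R=T$, and all positions $i,j$.
\item $\neg\exists xy\,(\alpha(x)\wedge U(x,y)\wedge U(y,x)\wedge\alpha'(y))$, whenever the symmetric entry for $\alpha,\alpha'$ is missing.
\item Whenever the strict entry for $\alpha,\alpha'$ is missing,
\[
\neg\exists xzz'y\,\big(\alpha(x)\wedge(x{=}z\vee U(x,z))\wedge T(z,z')\wedge\neg T(z',z)\wedge(z'{=}y\vee U(z',y))\wedge\alpha'(y)\big).
\]
\end{enumerate}
Writing $\forall$ as $\neg\exists\neg$ and repeating guards in front of negative literals puts $\chi^*$ in the form required by Theorem~\ref{thm:bgn}.
It remains to show that $\chi$ and $\chi^*$ have models over the same domains.

A model of $\chi$ with transitive $T$ satisfies $\chi^*$ with $U:=T$.
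For item~4, a match would give $T(x,y)$ and $\neg T(y,x)$, so the type of $(x,y)$ would qualify as a strict entry. Item~3 is similar.

Conversely, take a model of $\chi^*$ and let $T^+\subseteq U$ be the transitive closure of $T$.
Call two elements \emph{adjacent} if they are equal or occur together in a fact of a predicate other than $U$.
By items 1 and 2, $T$ and $T^+$ agree on adjacent pairs.
Consider a non-adjacent pair $\{u,v\}$ with $T^+(u,v)$.
If also $T^+(v,u)$, the symmetric entry for their $1$-types exists by item~3.
Otherwise a $T$-path from $u$ to $v$ has an edge whose reverse is not in $T$, and the strict entry exists by item~4.
Assign that entry to $(u,v)$, once for each such unordered pair.

Afterwards $T$ equals the old $T^+$, so it is transitive.
The types of elements and of old guarded tuples are unchanged, and each new guarded tuple lies within a pair of admissible type.
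Hence the purely universal conjuncts hold.
The other conjuncts demand witnesses only for single elements, or unconditionally, and the old witnesses still serve.
\end{proof}

\subsection{The Split Case}

Fix a split sentence $\varphi=\varphi_\inn\wedge\varphi_\out$.
We may assume that $\varphi_\out$ is in normal form, adding the fresh predicates to $\Sigma_\out$.
Let $w$ be the largest arity in $\Sigma$.
For a family $\Gamma=(\Gamma_1,\dots,\Gamma_w)$, where $\Gamma_k$ is a set of $k$-types over $\Sigma_\out$, put
\begin{align*}
\theta&:=\textstyle\forall x\bigvee_{\alpha\in\Gamma_1}\alpha(x)\ \wedge\ \bigwedge_{\alpha\in\Gamma_1}\exists x\,\alpha(x),\\
\psi_\out^\Gamma&:=\textstyle\varphi_\out\wedge\theta\wedge\bigwedge_{k\le w}\bigwedge_{\gamma\in\Gamma_k}\exists\bar x\,(\mathrm{Aux}_k(\bar x)\wedge\gamma(\bar x)),\\
\psi_\inn^\Gamma&:=\textstyle\varphi_\inn\wedge\theta\wedge\bigwedge_{R\in\Sigma}\forall\bar x\,\big(R(\bar x)\to\bigvee_{\gamma\in\Gamma_{|\bar x|}}\gamma(\bar x)\big),
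\end{align*}
with fresh predicates $\mathrm{Aux}_k$.
Then $\psi^\Gamma_\out$ is in plain $\GF$, and $\psi_\inn^\Gamma$ is in one-dimensional $\GFT$.

\begin{lemma}\label{lem:fusion}
The sentence $\varphi$ is (finitely) satisfiable iff, for some $\Gamma$, the sentence $\psi_\out^\Gamma$ is satisfiable and $\psi_\inn^\Gamma$ is (finitely) satisfiable.
\end{lemma}
\begin{proof}
Given a model of $\varphi$, let $\Gamma$ collect the types it realises, and let each $\mathrm{Aux}_k$ be the full relation. Both sentences then hold.
For the converse, let $\str B\models\psi_\inn^\Gamma$, and let $\str A$ be the $\Sigma_\out$-reduct of a finite model of $\psi^\Gamma_\out$.
Replace each element of $\str A$ by $w$ indistinguishable copies.
This preserves equality-free sentences, and now every type in $\Gamma$ is realised in $\str A$ by pairwise distinct elements.

\smallskip\noindent\emph{Step I: Interfaces.}
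Let $\mathcal X$ consist of the singletons of $B$ and the sets of entries of facts of $\str B$.
By the choice of the two sentences, for each $X\in\mathcal X$ there is an injection $h_X\colon X\to A$ that preserves and reflects $\Sigma_\out$-facts.
By $\theta$, for each $u\in A$ there is an element $v_u\in B$ with the same $1$-type over $\Sigma_\out$.

\smallskip\noindent\emph{Step II: Columns and sheets.}
The domain of the fusion $\str F$ is $\mathbb Z_3\times(\mathcal X\times A)\times B$.
For $i\in\mathbb Z_3$ and $j\in\mathcal X\times A$, the \emph{column} $(i,j)$ is the copy of $\str B$ on $\{i\}\times\{j\}\times B$.
For each column $(i,j)$ and each $X\in\mathcal X$, the \emph{sheet} $(i,j,X)$ is the copy of $\str A$ along the injection
\[
h_X(v)\mapsto(i,j,v)\quad\text{for } v\in X,\qquad\qquad u\mapsto(i+1,(X,u),v_u)\quad\text{for } u\in A\setminus h_X(X).
\]
The elements of the first kind form the \emph{foot} of the sheet, and the others its \emph{top}.
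A top has at most one element in each column.
The facts of $\str F$ are those of all columns and sheets. If $\str B$ is finite, so is $\str F$.

\smallskip\noindent\emph{Step III: Consistency.}
We claim that any two of these copies agree on the $\Sigma_\out$-facts over their common elements.
They agree on single elements by Step~I, so suppose that they share at least two.
Distinct columns are disjoint.
If a column shares two elements with a sheet, then it shares exactly the foot, and they agree there by the choice of $h_X$.
Now take distinct sheets $(i,j,X)$ and $(i',j',X')$.
If $i\ne i'$, say $i'=i+1$, their common elements lie in the top of the first and the foot of the second. There is at most one such element.
If $i=i'$ and $X\ne X'$, the tops are disjoint. The common elements then lie in one column, with which both sheets agree.
If $i=i'$ and $X=X'$, then $j\neq j'$ and the feet are disjoint, while the two injections coincide on the top.
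This proves the claim.
Hence every column is an induced substructure of $\str F$, and every sheet is an induced substructure of its $\Sigma_\out$-reduct.

\smallskip\noindent\emph{Step IV: Satisfaction.}
Every $\Sigma_\inn$-fact lies within a column, so $T$ is transitive.
By condition (ii), every guard of $\varphi_\inn$ ranges over tuples within single columns.
An induction on subformulas of $\varphi_\inn$ therefore shows that a tuple in a column satisfies the same ones as its original in $\str B$. Thus $\str F\models\varphi_\inn$.
Every element and every $\Sigma_\out$-fact of $\str F$ lies within a sheet; for the facts of columns this is the purpose of $\mathcal X$.
That sheet is an induced copy of $\str A$, so it satisfies the universal conjuncts of $\varphi_\out$ and supplies the required witnesses.
Thus $\str F\models\varphi_\out$.
\end{proof}

\begin{thm}\label{thm:split}
Satisfiability and finite satisfiability are decidable for split sentences. Both become undecidable if either condition (i) or condition (ii) is dropped.
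\end{thm}
\begin{proof}
There are finitely many families $\Gamma$, so decidability follows from Lemmas~\ref{lem:onedim} and~\ref{lem:fusion} and the decidability of $\GF$.
Without (i), the sentences $\varphi_n$ of Section~\ref{sec:sat} are allowed, with $\Sigma_\out=\emptyset$.
Without (ii), let $\varphi_\out$ be $\varphi_n$ with $T$ renamed to a fresh predicate $P$, and let $\varphi_\inn$ be
$\forall xy\,(T(x,y)\to P(x,y))\wedge\forall xy\,(P(x,y)\to T(x,y))$.
\end{proof}

\section{Conclusions and Future Work}

One transitive relation makes the equality-free guarded fragment undecidable, in contrast with one equivalence relation.
Three variables suffice, and with higher arity so do guarded rules and an atomic query.
The proofs use $T$-pairs whose witnesses create new $T$-pairs, and fusion gives decidability for split sentences, where this cannot happen.

We leave three questions open.
First, we have not tried to minimise the arity in Theorem~\ref{thm:rules}, and we do not know whether rules with three variables suffice.
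Second, our zigzags need incomparable elements, so the proofs say nothing about equality-free $\GF$ with one \emph{total} preorder.
Third, we have not determined the exact complexity of split sentences.

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep1pt\parsep0pt}
\item Amarilli, A.; Benedikt, M.; Bourhis, P.; and Vanden Boom, M. 2018. Query answering with transitive and linear-ordered data. \emph{J. Artif. Intell. Res.} 63.
\item Andr\'eka, H.; N\'emeti, I.; and van Benthem, J. 1998. Modal languages and bounded fragments of predicate logic. \emph{J. Philos. Log.} 27.
\item Baget, J.-F.; Bienvenu, M.; Mugnier, M.-L.; and Rocher, S. 2015. Combining existential rules and transitivity: Next steps. In \emph{IJCAI}.
\item Bednarczyk, B., and Kiero\'nski, E. 2025. Guarded fragments meet dynamic logic: The story of regular guards. In \emph{KR}. Extended version: arXiv:2509.09218.
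\item Danielski, D., and Kiero\'nski, E. 2019. Finite satisfiability of unary negation fragment with transitivity. In \emph{MFCS}. Full version: arXiv:1809.03245.
\item Feier, C.; Gogacz, T.; and Murlak, F. 2026. Answering conjunctive queries over linear existential rules with transitivity. arXiv:2611.13138.
\item Fiuk, O. 2026. The guarded fragment with nested equivalences. In \emph{LICS}. arXiv:2605.15072.
\item Gabelaia, D.; Kurucz, A.; Wolter, F.; and Zakharyaschev, M. 2005. Products of `transitive' modal logics. \emph{J. Symb. Log.} 70.
\item Ganzinger, H.; Meyer, C.; and Veanes, M. 1999. The two-variable guarded fragment with transitive relations. In \emph{LICS}.
\item Goldfarb, W. 1984. The unsolvability of the G\"odel class with identity. \emph{J. Symb. Log.} 49.
\item Gottlob, G.; Pieris, A.; and Tendera, L. 2013. Querying the guarded fragment with transitivity. In \emph{ICALP}.
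\item Gr\"adel, E. 1999. On the restraining power of guards. \emph{J. Symb. Log.} 64.
\item Gr\"adel, E.; Kolaitis, P.; and Vardi, M. 1997. On the decision problem for two-variable first-order logic. \emph{Bull. Symb. Log.} 3.
\item Kazakov, Y. 2006. \emph{Saturation-Based Decision Procedures for Extensions of the Guarded Fragment}. Ph.D. thesis, Universit\"at des Saarlandes.
\item Kiero\'nski, E. 2005. Results on the guarded fragment with equivalence or transitive relations. In \emph{CSL}.
\item Kiero\'nski, E. 2019. One-dimensional guarded fragments. In \emph{MFCS}. arXiv:1904.04572.
\item Kiero\'nski, E., and Rudolph, S. 2021. Finite model theory of the triguarded fragment and related logics. In \emph{LICS}.
\item Minsky, M. 1967. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall.
\item Szwast, W., and Tendera, L. 2004. The guarded fragment with transitive guards. \emph{Ann. Pure Appl. Log.} 128.
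\end{list}

\end{document}
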